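\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\let\scr=\mathcal
\let\phi=\varphi
\def\1{\mathbf 1}
\def\op{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Galois theory by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hoyois's Galois correspondence for a locally
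$n$-connected $\infty$-topos: the locally constant $n$-truncated sheaves are the
representations of the shape in $n$-groupoids, and the $n$-truncated local
systems embed fully faithfully as the filtered colimits of such sheaves.
The first statement follows from one application of descent, and the second from
the observation that a local system is an increasing union of summands.
We also show that the full faithfulness in the second statement, originally
asserted for all $n$, fails for $n=-1$. We prove it for every other $n$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of higher
Galois theory, due to Hoyois \cite[Theorem 3.13]{Hoyois}. For a locally
$n$-connected $\infty$-topos $\scr X$ with shape $\Pi_\infty\scr X$, the theorem
says that the two functors
\[
\Fun(\Pi_\infty\scr X,\scr S_{\leq n})\longrightarrow
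\beta(\Pi_\infty\scr X)_{\leq n}\xrightarrow{\ \phi^*\ }\scr X_{\leq n}
\]
are fully faithful, and that the images of the first two $\infty$-categories in
the third consist respectively of the locally constant objects and of their
filtered colimits. Our only prerequisite is the general theory of $\infty$-topoi
in \cite{HTT}. No result of \cite{Hoyois} is used.

In \S\ref{sec:prelim}, we recall the definitions that enter the statement.

In \S\ref{sec:galois}, we prove the theorem. The case $n=0$ is the Galois theory
of locally connected topoi \cite{Leroy,Moerdijk,Bunge}, and the case $n=\infty$
is due to Lurie \cite[Theorem A.1.15]{HA}; see \cite{Lehner} for a recent
account of shape theory. For general $n$, the only earlier proof known to us is
the original one. It constructs a coreflection on torsors as a limit of
Postnikov factorizations, and it compares two sheaves of $\infty$-categories on
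$\scr X$. Its hardest step, the full faithfulness of $\phi^*$, writes a local
system as a \emph{limit} of split ones. This requires additional left adjoints,
a projection formula, an interchange of limits with colimits, and a computation
over Eilenberg--Mac Lane spaces \cite[Lemmas 3.9--3.11]{Hoyois}.

We replace all of this by two arguments. First, any expression of the final
object of $\scr X$ as a colimit gives rise to an $n$-connected torsor
(Proposition~\ref{prop:descent}). Applied to the fibers of a torsor and to a
trivializing cover, this classifies locally constant sheaves. Second, the
tautological expression of an $n$-truncated local system as a \emph{colimit} of
split ones is an increasing union of summands, and a map from a connected object
to such a union lands in one of them. This proves that $\phi^*$ is fully
faithful (Proposition~\ref{prop:union}).

Both arguments have classical models. Lemma~\ref{lem:unit} is a higher form of
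the factorization of a locally connected morphism into a connected one and an
\'etale one \cite[Lemma C3.3.5]{Elephant}. Proposition~\ref{prop:descent} adapts
the construction by descent of the groupoid attached to a cover, for which see
\cite{Bunge} and \cite[\S\S1--2]{Dubuc}. Proposition~\ref{prop:union} imitates
the description of a continuous action of a prodiscrete group as the union of
the fixed sets of open normal subgroups. The idea of corepresenting the shape by
torsors with $n$-connected transition maps is Hoyois's
\cite[Lemma 3.7]{Hoyois}.

In \S\ref{sec:exception}, we show that one assertion of the theorem needs a
correction. It is stated in \cite{Hoyois} for $-2\leq n\leq\infty$, but for
$n=-1$ the functor $\phi^*$ need not be fully faithful: the first uncountable
ordinal is a counterexample. Theorem~\ref{thm:galois} contains all the other
assertions for $n=-1$, and the entire statement for every $n\neq-1$.

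\subsubsection*{Notation.}
\leavevmode

\begin{tabular}[t]{ll}
$\scr S$ & the $\infty$-category of $\infty$-groupoids \\
$\pi\colon\scr X\to\scr S$ & the geometric morphism from an $\infty$-topos $\scr X$ to $\scr S$ \\
$\1$, $\emptyset$ & the final and initial objects of $\scr X$ \\
$\scr X_{\leq n}$ & the $n$-truncated objects of $\scr X$, with $\scr X_{\leq\infty}=\scr X$ \\
$\beta A$ & the $\infty$-topos $\scr S_{/A}\simeq\Fun(A,\scr S)$, for $A\in\scr S$ \\
\end{tabular}

\section{Preliminaries on torsors}
\label{sec:prelim}

We will use the following standard properties of an $\infty$-topos $\scr X$.
Colimits are universal, and $U\mapsto\scr X_{/U}$ takes colimits to limits
\cite[Theorem 6.1.3.9]{HTT}. So does $U\mapsto(\scr X_{/U})_{\leq n}$, because
being $n$-truncated is a local condition \cite[Proposition 6.2.3.17]{HTT}; we
refer to this as \emph{descent}. Filtered colimits are left exact
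\cite[Example 7.3.4.7]{HTT}. Hence they preserve monomorphisms and $n$-truncated
objects, as do direct and inverse image functors. Inverse image functors also
commute with truncation \cite[Proposition 5.5.6.28]{HTT}. By a \emph{summand} of
an object we mean a subobject that has a complement.

\begin{definition}
Let $-2\leq n\leq\infty$.
\begin{enumerate}
\item An object $X\in\scr X$ is \emph{constant over $U$} if
$X\times U\simeq\pi^*T\times U$ in $\scr X_{/U}$ for some $T\in\scr S$. It is
\emph{locally constant} if it is constant over each member of a family
$(U_\alpha)$ such that $\coprod_\alpha U_\alpha\to\1$ is an effective
epimorphism.
\item A geometric morphism $f$ is \emph{$n$-connected} if the restriction of
$f^*$ to $n$-truncated objects is fully faithful. Equivalently, the unit
$K\to f_*f^*K$ is an equivalence for every $n$-truncated $K$.
\item $\scr X$ is \emph{locally $n$-connected} if
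$\pi^*\colon\scr S_{\leq n}\to\scr X_{\leq n}$ has a left adjoint. Composing it
with truncation, we then obtain a left adjoint
\[\pi_\sharp\colon\scr X\to\scr S_{\leq n}\]
to $\pi^*\colon\scr S_{\leq n}\to\scr X$.
\end{enumerate}
\end{definition}

A \emph{torsor} on an object $U\in\scr X$ is a pair $(A,x)$ with $A\in\scr S$
and $x\colon U\to\pi^*A$. It defines a geometric morphism
$x\colon\scr X_{/U}\to\beta A$ with $x^*K=U\times_{\pi^*A}\pi^*K$, and we call
the torsor \emph{$n$-connected} if this morphism is. The \emph{fiber} of $x$ at
$a\in A$ is $P_a=U\times_{\pi^*A}\pi^*\{a\}$. For $K\colon A\to\scr S$ and
$Y\in\scr X_{/U}$, we have
\begin{equation}\label{eqn:fibers}
U\simeq\colim_{a\in A}P_a,\qquad
x^*K\times_UP_a\simeq\pi^*K(a)\times P_a,\qquad
(x_*Y)(a)\simeq\Map_U(P_a,Y),
\end{equation}
by universality of colimits, left exactness of $\pi^*$, and adjunction,
respectively.

The torsors on $\1$ form the $\infty$-category of elements $\Tors(\scr X)$ of
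the functor $\pi_*\pi^*\colon\scr S\to\scr S$. A morphism
$p\colon(B,y)\to(A,x)$ in it induces equivalences $x^*\simeq y^*p^*$ and
$x_*\simeq p_*y_*$. Since $\pi_*\pi^*$ is left exact, $\Tors(\scr X)$ is
cofiltered. Since $\pi_*\pi^*$ is accessible, there is a small set of torsors
such that every torsor receives a morphism from one of them. Let
$\scr I\subset\Tors(\scr X)$ be the full subcategory spanned by \emph{any} set
with this property, and write $(A_i,x_i)$ for the torsor $i\in\scr I$. Then
$\scr I$ and all the $\infty$-categories $\scr I_{/(A,x)}$ are cofiltered, so
restriction to $\scr I$ preserves limits \cite[Theorem 4.1.3.1]{HTT}. The
following definitions are therefore independent of the choice of $\scr I$.

The \emph{shape} $\Pi_\infty\scr X$ is the pro-object $(A_i)_{i\in\scr I}$ of
$\scr S$, and
\[
\Fun(\Pi_\infty\scr X,\scr S_{\leq n})=\colim_{i\in\scr I^\op}\Fun(A_i,\scr S_{\leq n}),
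\qquad
\beta(\Pi_\infty\scr X)=\lim_{i\in\scr I}\beta A_i,
\]
where the colimit is taken in $\infty$-categories and the limit in
$\infty$-topoi. Let $q_i\colon\beta(\Pi_\infty\scr X)\to\beta A_i$ be the
projections, and let $\phi\colon\scr X\to\beta(\Pi_\infty\scr X)$ be the
geometric morphism defined by $q_i\phi\simeq x_i$. The functors $q_i^*$ induce
the first arrow in
\begin{equation}\label{eqn:main}
\Fun(\Pi_\infty\scr X,\scr S_{\leq n})\longrightarrow
\beta(\Pi_\infty\scr X)_{\leq n}\xrightarrow{\ \phi^*\ }\scr X_{\leq n}.
\end{equation}

Objects of $\beta(\Pi_\infty\scr X)$ are called \emph{local systems}, and those
of the form $q_i^*K$ are called \emph{split}. A cofiltered limit of
$\infty$-topoi is the limit of the underlying $\infty$-categories along the
direct image functors \cite[Theorem 6.3.3.1]{HTT}. Thus a local system $L$
amounts to the objects $L_i=q_{i*}L\in\beta A_i$, with coherent equivalences
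$L_i\simeq p_*L_j$ for $p\colon j\to i$. As
$\Map(L,M)\simeq\lim_i\Map(L_i,M_i)\simeq\lim_i\Map(q_i^*L_i,M)$, we have
$L\simeq\colim_iq_i^*L_i$; see also \cite[Lemma 6.3.3.6]{HTT}. Hence
\begin{equation}\label{eqn:colim}
\phi^*L\simeq\colim_{i\in\scr I^\op}x_i^*L_i.
\end{equation}
The transition map attached to $p\colon j\to i$ is the image under $x_j^*$ of
the counit $p^*p_*L_j\to L_j$.

\section{Galois theory}
\label{sec:galois}

Throughout this section, $-2\leq n\leq\infty$ and $\scr X$ is a locally
$n$-connected $\infty$-topos. We begin by constructing enough $n$-connected
torsors.

\begin{lemma}\label{lem:criterion}
A torsor $x\colon U\to\pi^*A$ is $n$-connected if and only if $\pi_\sharp P_a$
is contractible for every $a\in A$.
\end{lemma}

\begin{proof}
Let $K\colon A\to\scr S_{\leq n}$. By~\eqref{eqn:fibers}, the unit
$K\to x_*x^*K$ is given at $a$ by the inclusion of constant maps
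\[
K(a)\to\Map(P_a,\pi^*K(a))\simeq\Map(\pi_\sharp P_a,K(a)).
\]
Since $K(a)$ can be any object of $\scr S_{\leq n}$, the Yoneda lemma gives the
result.
\end{proof}

\begin{lemma}\label{lem:unit}
For every $U\in\scr X$, the unit $\eta_U\colon U\to\pi^*\pi_\sharp U$ is an
$n$-connected torsor on $U$.
\end{lemma}

\begin{proof}
Let $A=\pi_\sharp U$, let $P_a$ be the fibers of $\eta_U$, and let
$A'=\colim_{a\in A}\pi_\sharp P_a$, computed in $\scr S$. The projection
$A'\to A$ has $n$-truncated base and $n$-truncated fibers $\pi_\sharp P_a$.
Hence $A'$ is $n$-truncated, so it is also the colimit in $\scr S_{\leq n}$, and
$A'\simeq\pi_\sharp(\colim_aP_a)\simeq\pi_\sharp U$. Because $\eta_U$ is the
colimit of the maps $P_a\to\pi^*\{a\}$, this identifies the projection $A'\to A$
with the map adjoint to $\eta_U$, which is the identity. Its fibers
$\pi_\sharp P_a$ are therefore contractible, and Lemma~\ref{lem:criterion}
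applies.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $(U_c)_{c\in\scr C}$ be a small diagram in $\scr X$ with colimit $\1$. Let
$A=\colim_c\pi_\sharp U_c$, computed in $\scr S$, and let $x\colon\1\to\pi^*A$
be the colimit of the maps $\eta_{U_c}$. Then $x$ is $n$-connected, and every
$X\in\scr X_{\leq n}$ that is constant over each $U_c$ has the form $x^*K$ with
$K\colon A\to\scr S_{\leq n}$.
\end{proposition}

\begin{proof}
By descent in $\scr S$ and in $\scr X$, the functor
$x^*\colon(\scr S_{/A})_{\leq n}\to\scr X_{\leq n}$ is the limit over
$\scr C^\op$ of the functors
\[
\eta_{U_c}^*\colon(\scr S_{/\pi_\sharp U_c})_{\leq n}\to(\scr X_{/U_c})_{\leq n},
\]
which are fully faithful by Lemma~\ref{lem:unit}. A limit of fully faithful
functors is fully faithful, and an object lies in its essential image if this
holds componentwise. If $X\times U_c\simeq\pi^*T\times U_c$, then by truncating
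over $U_c$ we may assume that $T$ is $n$-truncated. Then $X\times U_c$ is the
image under $\eta_{U_c}^*$ of the constant functor with value $T$.
\end{proof}

\begin{corollary}\label{cor:split}
\leavevmode
\begin{enumerate}
\item Every object of $\Tors(\scr X)$ receives a morphism from an $n$-connected
torsor.
\item An object of $\scr X_{\leq n}$ is locally constant if and only if it has
the form $x^*K$, with $(A,x)\in\Tors(\scr X)$ and $K\colon A\to\scr S_{\leq n}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Given $(A,x)$, apply Proposition~\ref{prop:descent} to its diagram of fibers
$(P_a)_{a\in A}$. We obtain an $n$-connected torsor on $\1$ with values in
$\colim_a\pi_\sharp P_a$, and the projection $\colim_a\pi_\sharp P_a\to A$ takes
it to $x$.

(2) By~\eqref{eqn:fibers}, $x^*K$ is constant over each $P_a$, and the $P_a$
cover $\1$. Conversely, let $X$ be constant over the members of a cover
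$(U_\alpha)$. The \v Cech nerve of $\coprod_\alpha U_\alpha\to\1$ has colimit
$\1$. Thus $\1$ is the colimit of the products
$U_{\alpha_0}\times\dots\times U_{\alpha_k}$, $k\geq0$, indexed by the opposite
of the category of simplices of the \v Cech nerve of the index set. Since $X$ is
constant over each of these products, Proposition~\ref{prop:descent} applies.
\end{proof}

By Corollary~\ref{cor:split}(1), we can choose $\scr I$ so that \emph{all the
torsors $x_i$ are $n$-connected}. We do so for the rest of this section.

We now turn to local systems that are not split. For $n=0$, the next lemma
says that the points fixed by a normal subgroup form a union of orbits. Its proof is
standard obstruction theory; compare \cite[Lemma 8.6.1]{HoTT}.

\begin{lemma}\label{lem:summand}
Suppose that $n\geq0$. For $p\colon j\to i$ in $\scr I$ and
$K\colon A_j\to\scr S_{\leq n}$, the counit $p^*p_*K\to K$ is the inclusion of a
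summand.
\end{lemma}

\begin{proof}
A monomorphism in $\scr S_{/A_j}$ is the inclusion of a union of components, so
it is enough to prove that the counit is a monomorphism. Its value at $b\in A_j$
is the evaluation map
\[
\lim\nolimits_FK\to K(b),
\]
where $F$ is the fiber of $p\colon A_j\to A_i$ through $b$.

Since $x_i^*\simeq x_j^*p^*$, the functor $p^*$ is fully faithful on
$n$-truncated objects. Lemma~\ref{lem:criterion} for the $\infty$-topos $\scr S$
then shows that $\tau_{\leq n}F$ is contractible. So $F$ is obtained from
$\{b\}$ by attaching cells of dimensions $m>n$. When an $m$-cell is attached,
the restriction map on sections of $K$ is a base change of the diagonal
$T\to\Map(S^{m-1},T)$, where $T$ is a value of $K$. This diagonal is a
monomorphism, because its nonempty fibers are $m$-fold loop spaces of the
$n$-truncated space $T$. The evaluation map is a limit of a tower of such
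restriction maps, and hence it is a monomorphism.
\end{proof}

\begin{proposition}\label{prop:union}
If $n\geq0$, the geometric morphism $\phi$ is $n$-connected.
\end{proposition}

\begin{proof}
Let $L$ be an $n$-truncated local system, and set $Y=\phi^*L$ and
$Y_j=x_j^*L_j$. By~\eqref{eqn:colim} and Lemma~\ref{lem:summand}, $Y$ is the
filtered colimit of the $Y_j$ along inclusions of summands. So the $Y_j$ are
subobjects of $Y$ whose union is $Y$. Moreover, $Y_j$ is a summand of $Y$: a
complement is given by the union, over all $k\to j$, of the complements of $Y_j$
in $Y_k$.

We must show that each component $u_i\colon L_i\to x_{i*}Y$ of the unit
$L\to\phi_*\phi^*L$ is an equivalence. For every $p\colon j\to i$, we have
$u_i\simeq p_*u_j$, and $u_j$ is adjoint to the inclusion $Y_j\to Y$. Thus $u_i$
factors as
\[
L_i\simeq p_*L_j\xrightarrow{\ \sim\ }p_*x_{j*}x_j^*L_j\simeq x_{i*}Y_j
\hookrightarrow x_{i*}Y,
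\]
where the middle map is an equivalence because $x_j$ is $n$-connected. Hence
$u_i$ is a monomorphism, and its image is $x_{i*}Y_j$ for every $j\to i$.

It remains to see that $u_i$ is surjective. A point of $x_{i*}Y$ over $a\in A_i$
is a map $s\colon P_a\to Y$, where $P_a$ is the fiber of $x_i$. As $n\geq0$,
Lemma~\ref{lem:criterion} gives $\Map(P_a,\pi^*S)\simeq S$ for every set $S$.
Taking $S=\emptyset$ and $S=\{0,1\}$, we see that $P_a$ is not initial and that
its only summands are $\emptyset$ and $P_a$. The summands $s^{-1}(Y_j)$, for
$j\to i$, have union $P_a$, so one of them is equal to $P_a$. Then $s$ factors
through $Y_j$, which means that it lies in the image of $u_i$.
\end{proof}

\begin{theorem}\label{thm:galois}
Let $-2\leq n\leq\infty$, and let $\scr X$ be a locally $n$-connected
$\infty$-topos.
\begin{enumerate}
\item The first functor in~\eqref{eqn:main} and the composite functor are fully
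faithful. The essential image of the composite consists of the locally constant
$n$-truncated objects.
\item The essential image of
$\phi^*\colon\beta(\Pi_\infty\scr X)_{\leq n}\to\scr X_{\leq n}$ consists of the
filtered colimits of locally constant $n$-truncated objects.
\item If $n\neq-1$, the functor in \textup{(2)} is fully faithful; that is,
$\phi$ is $n$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (3) is Proposition~\ref{prop:union} for $n\geq0$, and it is trivial
for $n=-2$.

(1) The composite is the filtered colimit of the fully faithful functors
$x_i^*\colon\Fun(A_i,\scr S_{\leq n})\to\scr X_{\leq n}$, so it is fully
faithful. Every torsor receives a morphism from some $x_i$, so the essential
image is given by Corollary~\ref{cor:split}(2). If $n\neq-1$, the first functor
is fully faithful because $\phi^*$ and the composite are. If $n=-1$, then
\eqref{eqn:main} is a diagram of posets, and the first map reflects the order
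because the composite does.

(2) By~\eqref{eqn:colim} and (1), every object in the image is such a filtered
colimit. Conversely, by (1), a filtered diagram of locally constant
$n$-truncated objects lifts to $\Fun(\Pi_\infty\scr X,\scr S_{\leq n})$, and
hence to $\beta(\Pi_\infty\scr X)_{\leq n}$. The colimit of the lifted diagram
in $\beta(\Pi_\infty\scr X)$ is $n$-truncated and is preserved by $\phi^*$.
\end{proof}

\section{The case \texorpdfstring{$n=-1$}{n=-1}}
\label{sec:exception}

Every $\infty$-topos is locally $(-1)$-connected, with $\pi_\sharp U$ recording
whether $U$ is initial. The fibers of a $(-1)$-connected torsor are thus
noninitial, but they may have proper summands, and the last step in the proof of
Proposition~\ref{prop:union} breaks down. The conclusion fails as well, for a
familiar example from general topology.

\begin{proposition}\label{prop:omega}
Let $W$ be the space of countable ordinals with the order topology, and let
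$\scr X=\Shv(W)$. There is a $(-1)$-truncated local system $L\not\simeq\1$ with
$\phi^*L\simeq\1$. In particular, $\phi$ is not $(-1)$-connected.
\end{proposition}

\begin{proof}
A partition of $W$ into open subsets has only finitely many nonempty members.
Indeed, a countably infinite subset of $W$ lies in a compact interval
$[0,\alpha]$, so it has an accumulation point. The member containing this point
contains infinitely many points of the subset.

A torsor $(A,x)$ partitions $W$ into the open subsets $W_C=x^*C$, where $C$ runs
through the components of $A$. Let $L_{(A,x)}\subset A$ be the union of the
components $C$ for which $W_C$ is bounded in $W$. We regard it as a
$(-1)$-truncated object of $\beta A$. For a morphism $p\colon(B,y)\to(A,x)$, the
subobject $p_*L_{(B,y)}\subset A$ contains $C$ if and only if $W_D$ is bounded
for every component $D$ of $B$ above $C$. The union of these $W_D$ is $W_C$, and
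only finitely many are nonempty, so this happens if and only if $W_C$ is
bounded. Thus $p_*L_{(B,y)}=L_{(A,x)}$. Since $(-1)$-truncated objects form
posets, no further coherence is needed, and we have defined a local system $L$.

The component of $L$ at the torsor with $A=*$ is empty, because $W$ is
unbounded. Hence $L\not\simeq\1$. On the other hand, for each $\alpha\in W$, the
open partition $W=[0,\alpha]\sqcup(\alpha,\omega_1)$ defines a torsor $(A,x)$
with $A=\{0,1\}$ and $x^*L_{(A,x)}=[0,\alpha]$. By~\eqref{eqn:colim}, the open
subset $\phi^*L$ contains all these intervals, so it is $W$.
\end{proof}

\begin{remark}
It follows that $n=-1$ must be excluded from the full faithfulness of $\phi^*$
in \cite[Theorem 3.13]{Hoyois}, and from \cite[Lemma 3.11]{Hoyois}, on which
that assertion rests. With this exception, Theorem~\ref{thm:galois} is the
original statement.
\end{remark}

\begin{thebibliography}{Hoy18}

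\bibitem[Bun92]{Bunge}
M.~Bunge, \emph{Classifying toposes and fundamental localic groupoids},
Category Theory 1991, CMS Conf. Proc., vol.~13, AMS, 1992

\bibitem[Dub08]{Dubuc}
E.~J. Dubuc, \emph{The fundamental progroupoid of a general topos}, J. Pure
Appl. Algebra \textbf{212} (2008), no.~11, pp.~2479--2492

\bibitem[Hoy18]{Hoyois}
M.~Hoyois, \emph{Higher Galois theory}, J. Pure Appl. Algebra \textbf{222}
(2018), no.~7, pp.~1859--1877. Statements and numbering are quoted from
arXiv:1506.07155

\bibitem[Joh02]{Elephant}
P.~T. Johnstone, \emph{Sketches of an Elephant: A Topos Theory Compendium},
vol.~2, Oxford University Press, 2002

\bibitem[Leh26]{Lehner}
G.~Lehner, \emph{Shape theory of $\infty$-topoi: inverse limits, products, and
(co)homology}, 2026, arXiv:2608.17525

\bibitem[Ler79]{Leroy}
O.~Leroy, \emph{Groupo\"{\i}de fondamental et th\'eor\`eme de van Kampen en
th\'eorie des topos}, Cahiers Math\'ematiques de Montpellier, vol.~17, 1979

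\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher Topos Theory}, Annals of Mathematics Studies, vol.~170,
Princeton University Press, 2009

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017

\bibitem[Moe89]{Moerdijk}
I.~Moerdijk, \emph{Prodiscrete groups and Galois toposes}, Indagat. Math.
(Proceedings) \textbf{92} (1989), no.~2, pp.~219--234

\bibitem[Uni13]{HoTT}
The Univalent Foundations Program, \emph{Homotopy Type Theory: Univalent
Foundations of Mathematics}, Institute for Advanced Study, 2013

\end{thebibliography}
\end{document}
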